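\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
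\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\tr}{tr}

\title[Linearly reductive actions on K3 surfaces]{On linearly reductive group scheme actions on K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto determined the integers $n$ for which $\mu_n$ acts on a K3 surface with rational double points in characteristic $p$.
We determine, in every characteristic, all non-reduced finite linearly reductive group schemes that act on such a surface.
They are the subgroup schemes of $45$ explicit group schemes, and those that act symplectically are the subgroup schemes of $7$.
We also show that all these actions lift to the ring of Witt vectors.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{RDP K3 surface} is a proper surface with at worst rational double points (RDPs) whose minimal resolution is a K3 surface.
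A group scheme acting on it acts on the line of global $2$-forms by a character, and the action is \emph{symplectic} if this character is trivial.

Over $\bC$, the finite symplectic groups were found by Nikulin \cite{Ni} in the abelian case and by Mukai \cite{Mu} in general.
All finite groups of automorphisms were classified by Brandhorst--Hofmann \cite{BHo}.
In characteristic $p$ there are further groups. Dolgachev--Keum \cite{DK} found symplectic groups of order prime to $p$ that do not occur over $\bC$; see \cite{OS,WZ} for recent classifications.

Those works deal with abstract groups.
A smooth K3 surface has no vector fields \cite{RS}, but non-reduced group schemes do act on singular ones.
Matsumoto proved that $\mu_n$ acts symplectically on some RDP K3 surface exactly when $n\le 8$, and found for each $p$ all $n$ such that $\mu_n$ acts \cite[Theorems 7.1 and 8.2]{M1}.
He also gave examples of symplectic actions of $\mu_4^2$ and $\mu_3^2$, and studied group schemes of length $p$ further in \cite{M2,M3}.

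In this paper we extend both of his classifications from $\mu_n$ to arbitrary non-reduced finite linearly reductive group schemes, commutative or not.

\begin{thm}\label{thm:main}
A non-reduced finite linearly reductive group scheme in characteristic $p$ acts faithfully on some RDP K3 surface if and only if it is isomorphic to a subgroup scheme of one of those listed for $p$ in Table \ref{table:main}.
In particular its length is at most $144$, and the bound is attained only by $\mu_3^2\rtimes\SD_{16}$ in characteristic $3$.
\end{thm}

\begin{table}[ht]
\caption{Non-reduced linearly reductive group schemes acting on RDP K3 surfaces}\label{table:main}
\begin{tabular}{ll}
\toprule
$p$ & group schemes\\
\midrule
$2$ & $\mu_{22}$, \ $\mu_{24}$, \ $\mu_{26}$, \ $\mu_{32}$, \ $\mu_{36}$, \ $\mu_{38}$, \ $\mu_{60}$, \ $\mu_{12}\times C_3$, \ $\mu_2\times C_3^3$,\\
 & $\mu_2\times\He_{27}$, \ $\mu_4\times F_{21}$, \ $\mu_6\times F_{21}$, \ $\mu_4^2\rtimes C_3$, \ $(\mu_2^2\rtimes C_3)\times C_3$\\
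\midrule
$3$ & $\mu_{36}$, \ $\mu_{42}$, \ $\mu_{18}\times C_2$, \ $\mu_{30}\times C_2$, \ $\mu_{12}\times C_2^2$, \ $\mu_{12}\times\Dih_{10}$, \ $\mu_3\times\Dih_{14}$,\\
 & $\mu_3\times F_{20}$, \ $\mu_6\times\SD_{16}$, \ $\mu_3\times(C_2^2\rtimes C_4)$, \ $\mu_3\times(\Dih_8\rtimes C_4)$,\\
 & $(\mu_3\rtimes C_2)\times C_2\times C_8$, \ $(\mu_3\rtimes C_2)\times\Dih_8$, \ $N_2\times C_2$, \ $N_4$, \ $N_8$, \ $\mu_3^2\rtimes\SD_{16}$\\
\midrule
$5$ & $\mu_{20}\times C_2$, \ $\mu_{30}\times C_2$, \ $\mu_{10}\times S_3$,\\
 & $(\mu_5\rtimes C_4)\times C_4$, \ $(\mu_5\rtimes C_2)\times C_{12}$, \ $\mu_5\rtimes(C_8\times C_2)$\\
\midrule
$7$ & $\mu_{28}$, \ $\mu_{14}\times C_2$, \ $(\mu_7\rtimes C_3)\times C_6$, \ $(\mu_7\rtimes C_6)\times C_3$\\
\midrule
$11$ & $\mu_{44}$\\
$13,17,19$ & $\mu_{2p}$\\
\bottomrule
\end{tabular}
\end{table}

Here $C_n$, $\Dih_n$, $\SD_n$, $Q_n$ are the cyclic, dihedral, semidihedral and quaternion groups of order $n$.
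The groups $F_{20}=C_5\rtimes C_4$ and $F_{21}=C_7\rtimes C_3$ are the Frobenius groups, and $\He_{27}$ is the non-abelian group of order $27$ and exponent $3$.
Semidirect products are taken for a faithful action, with the following exceptions.
\begin{itemize}
\item In $C_2^2\rtimes C_4$ and $\Dih_8\rtimes C_4$, a generator of $C_4$ acts by a non-inner automorphism of order $2$.
\item In $\mu_5\rtimes(C_8\times C_2)$, the generators act by $t\mapsto t^2$ and $t\mapsto t^{-1}$.
\item For $j=2,4,8$ we put $N_j=\mu_3\rtimes(\langle\iota,\tau\rangle\rtimes\langle g\rangle)$, where $\langle\iota,\tau\rangle\cong C_2^2$ and $g$ has order $j$. The element $\iota$ is central, $g\tau g^{-1}=\iota\tau$, $\tau$ inverts $\mu_3$, and $g$ centralizes $\mu_3$.
\end{itemize}

The next result is the analogue of Mukai's theorem.

\begin{thm}\label{thm:symp}
A non-reduced finite linearly reductive group scheme in characteristic $p$ acts faithfully and symplectically on some RDP K3 surface if and only if it is isomorphic to a subgroup scheme of one of the following.
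\begin{itemize}
\item $p=2$: \ $\mu_8$, \ $\mu_4^2\rtimes C_3$, \ $(\mu_2^2\rtimes C_3)\times C_3$.
\item $p=3$: \ $N_2$, \ $\mu_3^2\rtimes Q_8$.
\item $p=5$: \ $\mu_5\rtimes C_4$.
\item $p=7$: \ $\mu_7\rtimes C_3$.
\end{itemize}
\end{thm}

The first step of the proof shows that the phenomenon found by Dolgachev--Keum does not occur for non-reduced group schemes.

\begin{thm}[Theorem \ref{thm:lift}]
Every faithful action of a non-reduced finite linearly reductive group scheme on an RDP K3 surface lifts, together with a polarization, to the ring of Witt vectors.
\end{thm}

Many complex actions do not arise in this way. For example $C_2^3$ acts on complex K3 surfaces, but $\mu_2^3$ does not act in characteristic $2$.
To find those that do, we compare the fixed points on the lifted surface with the RDPs that the infinitesimal action forces on the special fibre (Section \ref{sec:local}).
The ``only if'' parts of Theorems \ref{thm:main} and \ref{thm:symp} are proved in Sections \ref{sec:symp} and \ref{sec:nonsymp}, and the ``if'' parts in Section \ref{sec:examples}.
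We use Matsumoto's result for the cyclic case. We do not use the tables of \cite{BHo}.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $W=W(k)$.
All actions on surfaces are faithful. We write $\zeta_n$ for a primitive $n$-th root of unity and $i=\zeta_4$.

\section{Preliminaries}

\subsection{Linearly reductive group schemes}

By Nagata's theorem, a finite linearly reductive group scheme over $k$ has the form $G=G^0\rtimes H$, where $G^0$ is a product of group schemes $\mu_{p^e}$ and $H$ is a group of order prime to $p$.
The same formula defines a flat group scheme $\cG$ over $W$ (see \cite{LMM}).
Its geometric generic fibre is a finite group $\Gamma=P\rtimes H$, where $P$ is an abelian $p$-group.

Suppose that $G$ acts on an RDP K3 surface $X$, with minimal resolution $\tilde X$.
Let $\chi\colon G\to\bG_m$ be the character on $H^0(X,\omega_X)=k\omega$. We put
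\[ H_s=H\cap\ker\chi,\qquad m=[H:H_s]. \]
The group $H/H_s$ is cyclic. We use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item\label{k:cyc} \cite[Theorem 8.2]{M1} If $p\mid n$, then $\mu_n$ acts on some RDP K3 surface if and only if $n$ divides one of the following numbers:
$22$, $24$, $26$, $28$, $32$, $36$, $38$, $42$, $60$ for $p=2$; $24$, $36$, $42$, $60$ for $p=3$; $60$ for $p=5$; $28$, $42$ for $p=7$; $44$ for $p=11$; $2p$ for $p=13,17,19$.
\item\label{k:ht} \cite[Theorem 6.1, Corollary 6.4]{M1}, \cite[Theorem 1.3]{M3} A $\mu_p$-action on $X$ is symplectic if and only if $X$ has finite height. In that case $X/\mu_p$ is an RDP K3 surface of finite height.
\item\label{k:Ny} \textup{(Nygaard; see \cite[Lemma 8.3]{M1})} If $\tilde X$ is supersingular with Artin invariant $\sigma_0$, then $m\mid p^{\sigma_0}+1$.
\end{enumerate}
\end{thm}

All the group schemes in (\ref{k:cyc}) embed in members of Table \ref{table:main}.

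\begin{lem}\label{lem:G0}
\leavevmode
\begin{enumerate}
\item The character $\chi$ is either trivial or injective on $G^0$. If it is injective, then $G=\mu_q\times H$ for a power $q$ of $p$.
\item $P$ has rank at most $2$. If the rank is $2$, then $G^0$ is symplectic and $\chi|_H$ is, up to inversion, the determinant of the action $H\to\Aut(\mu_p^2)=\GL_2(\bF_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $N=G^0\cap\ker\chi$ is nontrivial.
Apply Theorem \ref{thm:known}(\ref{k:ht}) along a composition series of $N$.
At each step $H^2(\cO)$ is unchanged, hence by duality so is the character on $2$-forms.
Thus $X/N$ is an RDP K3 surface of finite height, and $G^0/N$ acts faithfully on its $2$-forms.
By the same theorem $N=G^0$.
If $\chi$ is injective on $G^0$, then $G^0$ is cyclic and central.

(2) Suppose $\mu_p^j\subset G^0$, and let $D_1,\dots,D_j$ be the corresponding vector fields.
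By faithfulness all weights occur in $k(X)$, so there are $f_b\in k(X)^*$ with $D_af_b=\delta_{ab}f_b$.
Hence the $D_a$ are independent over $k(X)$, and $j\le2$.
If $j=2$, then $G^0$ is symplectic by (1).
Moreover $\omega(D_1,D_2)$ is a nonzero regular function, hence a constant, and this gives the formula for $\chi$.
\end{proof}

\subsection{Automorphisms of complex K3 surfaces}\label{sec:complex}

Let a finite group $\Gamma$ act on a complex projective K3 surface $Z$, with character $\chi$ on the $2$-forms.
The stabilizer of a point embeds in $\GL_2$, and there $\chi=\det$.

We recall from \cite{Ni,Mu,Xi} that a symplectic automorphism of finite order has order at most $8$, and that it has $8,6,4,4,2,3,2$ fixed points if its order is $2,3,\dots,8$.
The abelian symplectic groups are the subgroups of $C_2^4$, $C_4^2$, $C_2\times C_6$, $C_3^2$, $C_5$, $C_7$, $C_8$.
The nontrivial symplectic groups of odd order are $C_3$, $C_5$, $C_7$, $C_3^2$, $F_{21}$.
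A symplectic group of order prime to $3$ is a $2$-group, or is one of $C_5$, $\Dih_{10}$, $F_{20}$, $C_7$, or contains $C_2^4$.
The lattice of invariants of $\ker\chi$ contains the transcendental lattice and a $\Gamma$-invariant ample class. Computing its rank from the numbers of fixed points, we get
\begin{equation}\label{eq:phi}
\phi(|\chi(\Gamma)|)\le
\begin{cases}
8 & \text{if $\ker\chi\supset C_3$,}\\
4 & \text{if $\ker\chi\supset C_5$, $C_6$ or $C_3^2$,}\\
2 & \text{if $\ker\chi\supset C_7$.}
\end{cases}
\end{equation}

For $1\ne g\in\Gamma$ and $\xi=\chi(g)$, the holomorphic Lefschetz formula reads
\begin{equation}\label{eq:Lef}
1+\xi^{-1}=\sum_x\frac1{\det(1-dg_x)}+\sum_C(1-g(C))\frac{1+\xi}{(1-\xi)^2},
\end{equation}
where $x$ runs over the isolated fixed points and $C$ over the fixed curves.

Let $\sigma$ be an automorphism of prime order $p$, and define $r$ by
\begin{equation}\label{eq:r}
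\dim H^2(Z,\bQ)^\sigma=22-(p-1)r.
\end{equation}
Suppose $\chi(\sigma)=\zeta_p$. A fixed point has \emph{type} $(a,b)$ if the eigenvalues of $\sigma$ there are $\zeta_p^a,\zeta_p^b$.

\begin{thm}[\cite{AS,AST}]\label{thm:AST}
\leavevmode
\begin{enumerate}
\item If $p=7$ and $r=3$, there is exactly one point of type $(3,5)$.
\item If $p=5$, there are $11-2r$ points of type $(2,4)$ and $5-r$ points of type $(3,3)$.
\item If $p=3$, there are $n=10-r$ isolated fixed points.
If $n=0$, the fixed curves are one curve of genus $4$, or two of genera $5$ and $0$.
If $n=2$, they are one curve of genus $2$, or a hyperelliptic curve of genus $3$ and a rational curve.
If $n=6$, exactly three of them are rational.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:curve}
Let $\sigma$ be non-symplectic of order $3$. Let $H$ be a group of order prime to $3$ that commutes with $\sigma$ and preserves an irreducible curve $C\subset\Fix(\sigma)$.
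Then the restriction to $C$ and $\chi$ embed $H$ in $\Aut(C)\times\bC^*$.
The kernel of $H\to\Aut(C)$ has order at most $2$ if $g(C)=2$, and is trivial if $g(C)\ge3$.
\end{lem}

\begin{proof}
A symplectic element that fixes a curve pointwise is trivial, which gives the first assertion.
So the kernel and $\sigma$ generate a cyclic group, say of order $3d$.
The quotient of $Z$ by this group is smooth along the image of $C$, and the image has self-intersection $3d(2g(C)-2)$.
A smooth curve of genus $g$ with self-intersection greater than $4g+5$ lies only on surfaces birationally ruled over that curve \cite[Theorem 4.1]{Ha}.
The quotient has irregularity $0$, so $3d(2g(C)-2)\le4g(C)+5$.
\end{proof}

\section{Lifting to characteristic $0$}

\begin{thm}\label{thm:lift}
Let a finite linearly reductive group scheme $G$ act on an RDP K3 surface $X$.
Suppose that $G$ is non-reduced or that the action is non-symplectic.
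Then there is a flat projective $W$-scheme $\cX$ with an action of $\cG$ whose special fibre is $(X,G)$.
Its geometric generic fibre is an RDP K3 surface on which $\Gamma$ acts faithfully, and the character of $\Gamma$ on the $2$-forms is the lift of $\chi$.
\end{thm}

Liftings of tame automorphisms of smooth K3 surfaces were studied by Jang \cite{Ja}, and deformations of RDP K3 covers of Enriques surfaces in \cite{EHS}.

\begin{proof}
Choose an $H$-invariant ample class $L_0$ that is primitive in $\Pic(X)$.
It is primitive in $\Pic(\tilde X)$, because $\Pic(X)$ is the orthogonal complement of the exceptional curves.
It is $G$-invariant, because the Picard scheme is \'etale.
Hence it defines a central extension of $G$ by $\bG_m$.
Over $G^0$ this extension is commutative, as $G^0$ is connected and its Cartier dual is \'etale. So it is diagonalizable and splits.
The splittings form a torsor under a finite $p$-group, so one of them is $H$-invariant.
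The extension therefore comes from $H$ and is killed by $|H|$.
Thus some power $L$ of $L_0$, with exponent prime to $p$, is $G$-linearized and very ample and has $H^1(X,L^{-1})=0$.

Embed $X$ in $\bP=\bP(H^0(X,L))$, with normal bundle $\cN$.
By linear reductivity the representation $H^0(X,L)$ lifts to $\cG$, so $\cG$ acts on $\bP_W$.
Suppose that $X$ has been lifted to a flat $\cG$-stable closed subscheme modulo $p^j$.
Since $X$ is a local complete intersection, liftings modulo $p^{j+1}$ exist on each $G$-stable affine open subset $U$, and form a torsor under $H^0(U,\cN)$.
By linear reductivity there are stable ones, and these form a torsor under $H^0(U,\cN)^G$.
So the obstruction to a global stable lifting lies in $H^1(X,\cN)^G$. We show that this group is zero.

The sheaf $\Omega^1_X$ is torsion-free, since $X$ is a normal local complete intersection.
Hence $H^0(X,\Omega^1_X)$ injects into $H^0(\tilde X,\Omega^1_{\tilde X})$, which is zero by \cite{RS}.
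The conormal sequence gives
\[ H^1(X,\cN^\vee)=\ker\bigl(H^1(X,\Omega^1_{\bP}|_X)\to H^1(X,\Omega_X^1)\bigr). \]
By the Euler sequence the source is the trivial representation $k$, and its generator maps to $c_1(L)$.
By Serre duality, $H^1(X,\cN)$ is zero if $c_1(L)\neq0$, and is the character $\chi^{-1}$ otherwise.
This settles the case $\chi\ne1$.
If $\chi=1$ and $G$ is non-reduced, then $X$ has finite height by Theorem \ref{thm:known}(\ref{k:ht}).
Then $c_1\colon\Pic(\tilde X)/p\to H^1(\tilde X,\Omega^1)$ is injective \cite[Section 10]{GK}, so $c_1(L)\ne0$.

The resulting formal closed subscheme of $\bP_W$ is algebraizable.
Its generic fibre has only RDPs, trivial dualizing sheaf and $H^1(\cO)=0$.
The kernel of the action is finite over $W$ with trivial special fibre, so it is trivial.
Finally, a character of $\cG$ is determined by its reduction.
\end{proof}

From now on $G$ is non-reduced, and $Z$ denotes the minimal resolution of the geometric generic fibre of $\cX$.
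By the Lefschetz principle we treat $Z$ as a complex surface. We write $\chi$ also for the character of $\Gamma$.

\section{$\mu_p\rtimes H$-actions and RDPs}\label{sec:local}

In this section $G^0=\mu_p$. Let $D$ be the corresponding derivation, $Y=X/\mu_p$, and $P=\langle\sigma\rangle$.
An element $h\in H$ multiplies $\mu_p$-weights by a number $\alpha(h)\in\bF_p^*$. The pair $(H,\alpha)$ determines $G$.

We replace $X$ by its maximal partial resolution \cite[Proposition 6.6]{M1}. It is canonical, so $G$ still acts.
Then $X$ is smooth along $\Fix(\mu_p)$, and $Y$ is smooth outside the image of $\Fix(\mu_p)$.
The set $\Sing(X)$ is nonempty by \cite{RS}, and its total index is at most $21$.
For $w\in\Sing(X)$, let $H_w\subset H$ be its stabilizer and let $\nu(w)$ be its index divided by $p-1$.
We regard $H_w$ as a subgroup of $\GL_2(k)$ through its action on the cotangent space of $Y$ at the image of $w$.

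\begin{prop}\label{prop:local}
We have $\chi=\det$ on $H_w$. If $p$ is odd, one of the following holds.
\begin{enumerate}
\item $w$ is of type $A_{p-1}$, $\nu(w)=1$, and $H_w$ multiplies a nondegenerate quadratic form by $\alpha$.
\item $(p,w,j)$ is $(3,E_6,4)$, $(3,E_8,5)$ or $(5,E_8,3)$, $\nu(w)=j-1$, and each $h\in H_w$ is a diagonal matrix $(\lambda_1,\lambda_2)$ with $\lambda_1^2=\lambda_2^j=\alpha(h)$.
\end{enumerate}
If $p=2$, then $w$ is of type $A_1$, $D_{2j}$, $E_7$ or $E_8$, and either $H_w$ is cyclic, or $w$ is $D_4$ and $H_w\cong C_3^2$.
If $w$ is $A_1$, then $H_w\subset H_s$.
If $H_w$ is cyclic and $w$ is $D_4$, $D_6$, $E_7$, then $|H_w|$ divides $3$, $5$, $9$ respectively.
\end{prop}

\begin{proof}
The possible types of $w$ are given in \cite[Proposition 4.7]{M1}.
Take $u\in\cO_{X,w}$ of weight $1$ with $u(w)=1$, and put
\[ z=|H_w|^{-1}\sum_{h\in H_w}\alpha(h)^{-1}h^*(u-1). \]
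Then $(Dz)(w)=1$ and $h^*z=\alpha(h)z$.
Choose formal coordinates $x,y$ of $Y$ in which $H_w$ acts linearly.
Then $X$ is given by $z^p=f(x,y)$ with $h^*f=\alpha(h)f$.
The generator $dx\wedge dy\wedge dz/d(z^p-f)$ of $\omega_X$ shows that $\chi=\det$.

Let $p$ be odd. The quadratic part of $f$ is nonzero, and if it is nondegenerate we are in case (1).
Otherwise $H_w$ is diagonalizable, and after an equivariant change of coordinates $f=x^2+f_1(y)$.
Let $j$ be the least exponent prime to $p$ in $f_1$.
The singularity is an RDP only in the cases listed in (2), and $x^2$ and $y^j$ are multiplied by $\alpha$.

Let $p=2$. Then $H_w$ has odd order, so we may assume that it is diagonal, and we may delete the square monomials from $f$.
If $H_w\supset C_l^2$ for a prime $l$, then $f\in k[[x^l,y^l]]$.
For an RDP we need $l=3$, and both $x^3$ and $y^3$ must occur. So $w$ is $D_4$ and $H_w\cong C_3^2$.
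For $A_1$ the monomial $xy$ occurs.
For $D_4$ the cubic part has distinct roots, so it is equivalent to $x^3+y^3$, whose stabilizer is $C_3^2\rtimes C_2$.
Up to exchanging $x$ and $y$, the monomials $x^2y$ and $xy^3$ occur for $D_6$, and $x^3$ and $xy^3$ occur for $E_7$.
The invariance of these monomials gives the remaining assertions.
\end{proof}

For $h\in H$, let $s(h)$ be the number of points of $\Sing(X)$ fixed by $h$.

\begin{prop}\label{prop:count}
\leavevmode
\begin{enumerate}
\item $\sum_w\nu(w)=r$, where $r$ is defined by \eqref{eq:r}.
\item Let $1\ne h\in H$ satisfy $\alpha(h)=\chi(h)=1$. Then $h$ has exactly $p\,s(h)$ fixed points on $Z\setminus\Fix(\sigma)$, and $p$ of them specialize to each singular point fixed by $h$.
\item If $\mu_p$ is symplectic, specialization is an $H$-equivariant bijection $\Fix(\sigma)\to\Fix(\mu_p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cY=\cX/\mu_p$. It is flat over $W$ with special fibre $Y$.
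Along $\Fix(\mu_p)$ the scheme $\cX$ is smooth over $W$.
Elsewhere $\cY$ is smooth over $W$ and $\cX\to\cY$ is a torsor.
So the generic fibre of $\cX$ is smooth.
Also $\cY$ has no $\bQ_l$-vanishing cycles, since at the image of a fixed point they form a direct summand of those of $\cX$.
Hence $H^2(X,\bQ_l)=H^2(Y,\bQ_l)=H^2(Z,\bQ_l)^\sigma$, which gives (1).

The fixed scheme of a linearly reductive group scheme acting on a smooth $W$-scheme is smooth. This gives (3).
It also shows that each $h$-fixed point in $\Fix(\mu_p)$ is the specialization of a unique $h$-fixed point of $Z$, which is therefore fixed by $\sigma$.
An $h$-fixed point of $X$ outside $\Fix(\mu_p)$ is singular, since otherwise $D$ would give a nonzero tangent vector fixed by $h\in\SL_2$.
Its image in $Y$ is an isolated fixed point of $h$, and so extends to a unique $h$-fixed section of $\cY$.
Over this section lies a free $\sigma$-orbit in $Z$.
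It is fixed pointwise by $h$, because $h$ commutes with $\sigma$ and has order prime to $p$.
\end{proof}

\begin{prop}\label{prop:dual}
Suppose that $p$ is odd and $\mu_p$ is symplectic. Then either $\Sing(X)=\frac{24}{p+1}A_{p-1}$ and $\chi(H)\subset\bF_p^*$, or $(p,\Sing(X))$ is $(3,2E_6)$ or $(5,2E_8)$.
\end{prop}

\begin{proof}
Let $\eta=d\log(u^p)$ for local units $u$ of weight $1$. This is a $1$-form on the smooth locus of $Y$, and $H$ acts on it by $\alpha$.
Let $\omega_Y$ be a nonzero $2$-form on $Y$; its character is $\chi$.
By \cite{M2}, the derivation $D_Y$ given by $D_Y(f)\omega_Y=df\wedge\eta$ defines, after scaling, an action of $\mu_p$ or $\alpha_p$ on $Y$ with quotient $X^{(p)}$.
By \cite[Theorem 4.6]{M2}, the singularities of this quotient are $\frac{24}{p+1}A_{p-1}$ for $\mu_p$, and are $2E_6$ ($p=3$) or $2E_8$ ($p=5$) for $\alpha_p$.
In the first case $D_Y^p=D_Y$, so $H$ multiplies $D_Y$ by elements of $\bF_p^*$. The same then holds for $\omega_Y$.
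\end{proof}

\section{Possible group schemes with symplectic identity component}\label{sec:symp}

\begin{thm}\label{thm:S}
If $G^0$ is symplectic, then $G$ embeds in a member of Table \ref{table:main}.
If $G$ is symplectic, it embeds in one of the group schemes of Theorem \ref{thm:symp}.
\end{thm}

By Theorem \ref{thm:lift}, Lemma \ref{lem:G0} and Nikulin's list, $P$ is one of $C_2$, $C_4$, $C_8$, $C_3$, $C_5$, $C_7$, $C_2^2$, $C_2\times C_4$, $C_4^2$, $C_3^2$.
Let $K$ be the centralizer of $P$ in $H_s$. By Section \ref{sec:complex} we have $K\subset C_3$ if $P$ is $C_2$ or $C_2^2$, $K\subset C_2^2$ if $P=C_3$, and $K=1$ otherwise.

\begin{proof}[Proof for $P$ of rank $2$]
By Lemma \ref{lem:G0}(2), $K$ is the whole kernel of $H\to\Aut(P)$.
If $p=3$, then $H$ lies in a Sylow $2$-subgroup $\SD_{16}$ of $\GL_2(\bF_3)$, and $H_s\subset Q_8$.
If $p=2$, then $H=H_s$ and $|H/K|\le3$, and $H=1$ for $P=C_2\times C_4$.
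Since $H\not\cong C_9$, $G$ embeds in $\mu_4^2\rtimes C_3$ or $(\mu_2^2\rtimes C_3)\times C_3$.
\end{proof}

\begin{proof}[Proof for $p=2$ and $P$ cyclic]
Here $G=G^0\times H$ and $H_s=K$. If $K=1$, then $G$ is cyclic.
Otherwise $P\times K\cong C_6$, and $m\in\{1,3,5\}$ by \eqref{eq:phi}.
Then $G$ is cyclic or $\mu_2\times C_3^2$.
If $G$ is symplectic, it is $\mu_2$, $\mu_4$, $\mu_6$ or $\mu_8$.
\end{proof}

\begin{proof}[Proof for $p=5,7$]
Since $K=1$, the pair $(\alpha,\chi)$ embeds $H$ in $\bF_p^*\times k^*$. We apply Proposition \ref{prop:dual}.

If $p=7$, then $H\subset\bF_7^*\times\bF_7^*$. It does not contain $(-1,1)$, since $\Dih_{14}$ is not a symplectic group.
So $H$ has at most one involution, and $G$ embeds in $(\mu_7\rtimes C_3)\times C_6$ or $(\mu_7\rtimes C_6)\times C_3$.

If $p=5$ and $\Sing(X)=4A_4$, then $H\subset\bF_5^*\times\bF_5^*$ and $G\subset(\mu_5\rtimes C_4)\times C_4$.
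Suppose $\Sing(X)=2E_8$.
By Proposition \ref{prop:local} we have $\alpha=\chi^6$ on $H_w$, which has index at most $2$. So $\alpha=\pm\chi^6$ on $H$, and $m\mid24$.
By \eqref{eq:phi}, $m$ divides $12$ or $8$.
In the first case $\alpha=\pm1$ and $G\subset(\mu_5\rtimes C_2)\times C_{12}$.
In the second case $H\subset\{(\pm\xi^6,\xi)\mid\xi^8=1\}$ and $G\subset\mu_5\rtimes(C_8\times C_2)$.

If $\chi=1$, we get $G\subset\mu_7\rtimes C_3$ or $G\subset\mu_5\rtimes C_4$.
\end{proof}

\begin{proof}[Proof for $P=C_3$]
By Proposition \ref{prop:count}, the set $F=\Fix(\mu_3)$ has six points, and each involution in $K$ fixes exactly two points of $F$ and two points of $\Sing(X)$.
The stabilizers in $H_s$ of these points lie in $\SL_2$, so they have only one involution.

We have $|H_s|\le8$. If $|H_s|=8$, then $K\cong C_2^2$ and $H_s\cong\Dih_8$.
Indeed, if $H_s$ were abelian, each involution of $K$ would lie in a stabilizer of order at least $4$ and so would be a square, which is impossible.
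It follows in all cases that $\mu_3\rtimes H_s$ embeds in $N_2$. This settles the symplectic case.
For the general case, note that $G$ embeds in $(\mu_3\rtimes C_2)\times H$. So we are done whenever $H$ embeds in $C_2\times C_8$ or $\Dih_8$.

\medskip
Suppose $\Sing(X)=6A_2$. Then $(\alpha,\chi)$ embeds $H/K$ in $\{\pm1\}^2$.
If $H\cong C_2^3$, then $G$ is $\mu_3\times C_2^3$ or $(\mu_3\rtimes C_2)\times C_2^2$, and both embed in $N_2\times C_2$.
The case $H\cong Q_8$ is impossible, since $H$ would act freely on the four points of $F$ not fixed by its centre.
It remains to treat $|H|=16$.

Then $H_s=\langle\rho,\kappa\rangle\cong\Dih_8$, with $\rho$ of order $4$ and $K=\langle\rho^2,\kappa\rangle$.
Since $H$ normalizes $K$, it acts on $H_s$ by inner automorphisms.
So $H=\langle H_s,c\rangle$ with $c$ central, $\chi(c)=-1$ and $c^2\in\langle\rho^2\rangle$.
If $c^2=1$, then $G$ is $N_2\times C_2$ or $(\mu_3\rtimes C_2)\times\Dih_8$, according as $\alpha(c)=1$ or $-1$.

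Suppose $c^2=\rho^2$, and take a point of $F\cup\Sing(X)$ fixed by $\rho^2$.
Its stabilizer has order $8$ and meets $H_s$ in $\langle\rho\rangle$.
It is not $\langle\rho,c\kappa\rangle\cong Q_8$, on which the determinant would be trivial.
So $c$ fixes the point. As $c^2=-1$ and $\det c=-1$ there, $c$ acts as a scalar $\pm i$.
At a point of $F$, a scalar preserves the two weight spaces of $\mu_3$, so $\alpha(c)=1$.
At a singular point it multiplies quadratic forms by $-1$, so $\alpha(c)=-1$. This is a contradiction.

\medskip
Suppose $\Sing(X)=2E_6$. The subgroup $H_w$ has index at most $2$ and lies in
\[ M=\{(\lambda_1,\lambda_2)\mid\lambda_1^2=\lambda_2^4=\pm1\}, \]
on which $\alpha=\chi^4$. We have $K=H_s\cap H_w\subset\langle\iota\rangle$, where $\iota=(-1,-1)$.
Every square in $H$ lies in $M\cap\ker\alpha\cong C_2\times C_4$, so the exponent of $H$ divides $8$.
If $K=1$ or $H_s=K$, then $H$ is abelian and embeds in $C_2\times C_8$.

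Otherwise $K=\langle\iota\rangle$, and an element $\tau\in H_s\setminus K$ exchanges the two singular points.
If $\tau^2=\iota$, the four fixed points of $\tau$ on $Z$ would be among the two fixed points of $\iota$ that do not specialize to $\Sing(X)$. So $\tau^2=1$.
As $\iota$ is not a square in $M$, we have $H_w=\langle\iota\rangle\times\langle g\rangle$ with $g$ of order $m$. Thus $H=\langle\iota,\tau\rangle\rtimes\langle g\rangle$.
Replacing $g$ by $\tau g$ when $m=8$, we may assume $\alpha(g)=1$.
Then $G$ is $(\mu_3\rtimes C_2)\times C_2\times C_m$ if $g$ commutes with $\tau$, and $N_m$ otherwise.
\end{proof}

\section{Possible group schemes with non-symplectic identity component}\label{sec:nonsymp}

\begin{thm}\label{thm:N}
If $G^0$ is non-symplectic, then $G$ embeds in a member of Table \ref{table:main}.
\end{thm}

By Lemma \ref{lem:G0} we have $G=\mu_q\times H$, and by Theorem \ref{thm:known}(\ref{k:ht}) $\tilde X$ is supersingular.
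In view of Theorem \ref{thm:known}(\ref{k:cyc}) \emph{we assume that $H$ is not cyclic}. In particular $H_s\ne1$.
Except when we treat the cases $q>p$, we apply Section \ref{sec:local} to $\mu_p\times H$, for which $\alpha=1$.
We will use the following consequences of Propositions \ref{prop:local} and \ref{prop:count}.
\begin{itemize}
\item[(a)] For $1\ne h\in H_s$ we have $p\,s(h)\le\#\Fix(h,Z)\le8$.
\item[(b)] If $p$ is odd and $w$ is of type $A_{p-1}$, then $H_w\subset\Or_2$. So $H_w\cap H_s$ is cyclic, $\chi(H_w)\subset\{\pm1\}$, and the $H$-orbit of $w$ splits into $m$ or $m/2$ orbits of $H_s$ of equal length.
\item[(c)] If $p$ is odd and $w$ is of type $E_8$, then $\chi$ embeds $H_w$ in $C_{30/p}$. There are at most two such points, so $|H_s|=2$ and $H=H_w\times H_s$. Hence $\mu_p\times H\subset\mu_{30}\times C_2$.
\end{itemize}
If $p\ge5$, then $q=p$ by Theorem \ref{thm:known}(\ref{k:cyc}), and by (c) we may assume $\Sing(X)=rA_{p-1}$.

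\subsection{The case $p\ge5$}

\begin{proof}[Proof for $p\ge11$]
By (a), $H_s$ acts freely on the $r\le2$ singular points. So $p=11$, $r=2$, and $H_s$ is generated by an involution $h$ whose eight fixed points are fixed by $\sigma$.
Then every $h\sigma^j$ has Lefschetz number $8$, so $h$ has trace $8$ on $H^*(Z,\bQ)^\sigma$.
This space has dimension $4$, a contradiction.
\end{proof}

\begin{proof}[Proof for $p=7$]
We have $r\le3$. If $H$ fixes a singular point, then $|H|\le4$ by (a) and (b).
Otherwise $H$ is transitive on $\Sing(X)$ and $r=2$ or $3$.
If $r=3$, then $H$ fixes the point of type $(3,5)$ and both eigenlines of $\sigma$ there, so $H$ is abelian.
In both cases $H_w$ fixes all singular points, so $H_w\cap H_s=1$ and $|H_w|\le2$.
As $H$ is not cyclic, $H\cong C_2^2$.
\end{proof}

\begin{proof}[Proof for $p=5$]
We have $r\le5$, and $m\mid6$ by Theorem \ref{thm:known}(\ref{k:cyc}) and (\ref{k:Ny}).
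By (a), a nontrivial element of $H_s$ fixes at most one singular point, and none unless its order is $2$ or $3$.
So (b) gives $m\le2$.
If $r\le3$, then $H_s$ embeds in $S_3$, and the non-cyclic group $H$ embeds in $S_3\times C_2$.

If $r=4$ or $5$, then $H$ fixes a point of $Z$ by Theorem \ref{thm:AST}(2).
So $H_s$ embeds in $\SL_2$, and also in $S_5$ as a subgroup without transpositions. Hence it is cyclic of order at most $4$.
The only new possibility is $|H|=8$.
Then $H$ fixes one of the $11-2r$ points of type $(2,4)$, so it is abelian and $H\cong C_4\times C_2$.
\end{proof}

\subsection{The case $p=3$}

By Theorem \ref{thm:known}(\ref{k:cyc}) and (\ref{k:Ny}), we have $q\in\{3,9\}$ and $m\in\{1,2,4,5,7,10,14\}$.

\begin{proof}[Proof for $q=9$]
Lift the action of the whole of $G$, and let $\sigma$ generate $P\cong C_9$.
Let $V\subset H^2(Z,\bC)$ be the eigenspace of $\sigma$ that contains the $2$-form. It has six Galois conjugates, so $\dim V\le3$.
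An element $1\ne h\in H_s$ has at most eight fixed points, so $\sigma^3$ fixes all of them.
Thus the Lefschetz number of $h\sigma^j$ depends only on $j$ modulo $3$, and $\tr(h|V)=0$.
So $V$ is a multiple of the regular representation of $H_s$.
Hence $|H_s|=2$, and $V^{H_s}$ is a line defined over $\bQ(\zeta_9)$.
Therefore $m\le2$ and $G\cong\mu_{18}\times C_2$.
\end{proof}

Now let $q=3$. By (c) we may assume that $X$ has no point of type $E_8$.
Let $I\subset Z$ be the set of the $n$ isolated fixed points of $\sigma$. Put $\Sigma=I\sqcup\Sing(X)$ and $\nu=1$ on $I$.
Then $H$ acts on $\Sigma$, and $\sum_{x\in\Sigma}\nu(x)=n+r=10$.
The stabilizers in $H_s$ of the points of $\Sigma$ embed in $\SL_2$.

\begin{lem}\label{lem:two}
An element $h\in H_s$ of order $2$ or $4$ fixes exactly two points of $\Sigma$. If its order is $4$, at least one of them is in $I$.
The group $H_s$ does not contain $C_2^3$.
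\end{lem}

\begin{proof}
Suppose that $h$ fixes $b$ points of $I$, and $c$ points on the fixed curves of $\sigma$.
Apply \eqref{eq:Lef} to $h\sigma$, with $\chi(\sigma)=\zeta_3$. The left side is $-\zeta_3$.
If $h$ has order $2$, the two kinds of points contribute $\zeta_3$ and $-\zeta_3/2$, so $c=2b+2$.
If $h$ has order $4$, they contribute $-\zeta_3$ and $\zeta_3(1\pm\sqrt3)/2$, so $c=2b-2$.
By Proposition \ref{prop:count}, $b+c+3s(h)$ is $8$ and $4$ respectively. In both cases $b+s(h)=2$.
For a subgroup $C_2^3$, the two fixed points of an involution would be a union of orbits of length $4$.
\end{proof}

\begin{proof}[Proof for $q=3$ when $H$ is not a $2$-group]
Suppose first that $5$ or $7$ divides $m$.
There is no point of type $E_6$, since its orbit would have length at least $5$.
By (a) and (b), $\Sing(X)$ consists of five $H_s$-orbits of length $2$, and a nontrivial element of $H_s$ acts nontrivially on at least four of them.
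The product of two such elements acts trivially on at least three, so $|H_s|=2$. Thus $H\cong C_{10}\times C_2$.

Now suppose $m\mid4$. By Lemma \ref{lem:two}, $H_s$ is $C_7$, $C_5$, $\Dih_{10}$ or $F_{20}$.
If $H_s=C_7$, then $m\le2$ by \eqref{eq:phi}, and $H\cong\Dih_{14}$.
Otherwise $H=C_5\rtimes Q$, and conjugation and $\chi$ embed $Q$ in $\Aut(C_5)\times C_4$.
So either $H\subset\Dih_{10}\times C_4$, or $H\cong F_{20}$, or $H\supset F_{20}\times C_2$. We exclude $H=F_{20}\times C_2$.

The group $F_{20}$ does not embed in $\GL_2$, so it fixes no singular point. By (a), $C_5$ then fixes none either.
So $\Sing(X)$ is $5A_2$ or $10A_2$.
In the first case $Q\cong C_4\times C_2$ fixes a singular point, but it does not embed in $\Or_2$.
In the second case $n=0$. As $F_{20}$ does not embed in $\PGL_2\times\bC^*$, Lemma \ref{lem:curve} shows that $\Fix(\sigma)$ is a curve $C$ of genus $4$, on which $H$ acts faithfully.
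The four fixed points of $C_5$ lie on $C$, so $C/C_5\cong\bP^1$.
But $C_4\times C_2$ does not act faithfully on $\bP^1$.
\end{proof}

\begin{proof}[Proof for $q=3$ when $H$ is a $2$-group]
All $2$-groups of order at most $8$ embed in $C_2\times\SD_{16}$. So we assume $|H|\ge16$, and then $|H_s|\ge4$.

Suppose that $H_s$ has no element of order $4$. By Lemma \ref{lem:two}, $H_s\cong C_2^2$ and $m=4$.
If the extension $H$ of $C_4$ by $H_s$ splits, then $H$ is $C_2^2\times C_4$ or $C_2^2\rtimes C_4$, and $G$ is in the table.
If it does not split, all elements with $\chi=-1$ have order $4$.
By Proposition \ref{prop:local} such elements fix no singular point, so $H_w\subset H_s$.
Then $|H_w|=2$, the orbit of $w$ has length $8$, and $H_w$ fixes at least four of its points. This contradicts (a).

So let $h\in H_s$ have order $4$.
By Lemma \ref{lem:two} and Proposition \ref{prop:local}, $h$ fixes two points of $\Sigma$, both with $\nu=1$, and $\langle h\rangle$ acts freely on the others.
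Hence there are two free orbits, and all singular points are of type $A_2$.
If $r$ is odd, then $H$ fixes a singular point, and $|H|\le8$ by (a) and (b).
So $n$ is even. Both fixed points of $h$ then lie in $I$, and $n$ is $2$ or $6$.

\medskip
Suppose $n=6$. Every symplectic element of order $4$ permutes the four singular points cyclically.
So $m\le2$ by (b), and $H$ has no element of order $8$, because a $4$-cycle is not a square in $S_4$.
The group $H$ preserves one of the three rational fixed curves.
By Lemma \ref{lem:curve} it embeds in $\Dih_8\times C_2\subset\SD_{16}\times C_2$.

\medskip
Suppose that $n=2$ and $\sigma$ fixes a hyperelliptic curve $C$ of genus $3$.
Then $H$ acts faithfully on $C$, and its image in $\PGL_2$ has a normal cyclic subgroup of order $4$.
So $C$ has an equation $y^2=t^8+ct^4+1$, and $H$ consists of maps
\[ (t,y)\mapsto(\lambda t,\pm y),\qquad(t,y)\mapsto(\lambda/t,\pm y/t^4),\qquad\lambda^8=1. \]
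These $32$ maps form a group $\Dih_8\rtimes C_4$. The normal factor is generated by $(it,-y)$ and $(1/t,y/t^4)$, and the complement by $(\zeta_8/t,y/t^4)$.

\medskip
Suppose that $n=2$ and $\sigma$ fixes a curve $C$ of genus $2$.
By Bolza's list of automorphism groups in genus $2$, the image $\bar H$ of $H$ in $\Aut(C)$ embeds in $\SD_{16}$.
If $m\le2$, then $H\subset\SD_{16}\times C_2$ by Lemma \ref{lem:curve}.
Let $m=4$. The group $\bar H/H_s$ is cyclic, and it has order at most $2$ because $H_s\supset C_4$.
The kernel of $H\to\bar H$ also has order at most $2$. So both orders are $2$, and $H$ is the fibre product $\bar H\times_{C_2}C_4$.
If $|\bar H|=8$, then $H_s\cong C_4$, and $H$ is $C_8\times C_2$ or the non-abelian group $C_4\rtimes C_4$. Both embed in $\Dih_8\rtimes C_4$.
If $\bar H=\SD_{16}$, then $H_s$ is $C_8$, $Q_8$ or $\Dih_8$.
The first two would act freely, hence transitively, on the eight singular points, contrary to (b).
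So $H_s\cong\Dih_8$, and $H\cong\Dih_8\rtimes C_4$.
\end{proof}

\subsection{The case $p=2$}

\begin{lem}\label{lem:odd}
$H$ contains none of $C_5^2$, $C_3\times C_{15}$, $C_3\times C_9$. If $g\in H$ has order $9$, then so does $\chi(g)$.
\end{lem}

\begin{proof}
Suppose that $g$ has order $9$ and $\xi=\chi(g)$ does not. Then $\xi$ has order $3$ and $g^3$ is symplectic.
At each fixed point the eigenvalues of $g$ are $\zeta,\zeta^2$ for some primitive ninth root of unity $\zeta$. The contribution of this point to \eqref{eq:Lef} is
\[ \frac1{(1-\zeta)(1-\zeta^2)}=\frac{(1+\zeta+\zeta^2)(1+\zeta^2+\zeta^4)}3, \]
whose trace to $\bQ(\zeta_3)$ is $1+\zeta^3+\zeta^6=0$. The trace of $1+\xi^{-1}$ is nonzero, a contradiction.

Now suppose that $H$ is one of the three groups, and take $w\in\Sing(X)$.
The group $H_w$ fixes the orbit of $w$ pointwise.
So if $H_w\cap H_s\ne1$, the orbit has length at most $3$ by (a).
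If $H_w$ is cyclic, the orbit has length at least $3$, so $w$ has index at most $7$.
Since the total index is at most $21$ and symplectic elements have order at most $8$, Proposition \ref{prop:local} leaves two possibilities.
In both $H\cong C_3\times C_9$, so $m=9$, and the orbit is $3E_7$ with $H_w\cong C_9$, or $3D_4$ with $H_w\cong C_3^2$.

In the first case $\Pic(\tilde X)$ contains with finite index the sum of $E_7^{\oplus3}$ and a lattice of rank $1$.
So its discriminant group has at most four generators, and $\sigma_0\le2$. This contradicts $9\mid2^{\sigma_0}+1$.

In the second case the six fixed points of $H_s\cong C_3$ on $Z$ specialize to the three points of the orbit, which an element $g$ of order $9$ permutes cyclically.
So $H_s$ acts freely on $\Fix(g,Z)$, and the right side of \eqref{eq:Lef} for $g$ is three times a sum of terms of $3$-adic valuation at least $-2/3$.
But the left side is a $3$-adic unit.
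\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N} for $p=2$]
We lift the action of the whole of $G$, so that $|\chi(\Gamma)|=qm$, and go through the possibilities for $H_s$.

If $H_s$ is $C_7$ or $F_{21}$, then $qm\in\{2,4,6\}$ by \eqref{eq:phi}, and $H/C_7$ embeds in $\Aut(C_7)\times C_m$. So $G$ embeds in $\mu_4\times F_{21}$ or $\mu_6\times F_{21}$.
If $H_s=C_5$, then $H$ is abelian and not cyclic, so it contains $C_5^2$. This is excluded by Lemma \ref{lem:odd}.

Let $H_s=C_3^2$. Then $m\in\{1,3,5\}$ by \eqref{eq:phi}, and $m=5$ would give $H\cong C_3\times C_{15}$.
By Lemma \ref{lem:odd}, $H$ has exponent $3$, so it is $C_3^2$, $C_3^3$ or $\He_{27}$.
We claim $q=2$. Otherwise take an element of order $4$ in $P$, and let $e$ be the Euler number of the union of its fixed curves.
By \eqref{eq:Lef} it has $e+4$ isolated fixed points.
Since $H_s$ has no fixed point, both $e$ and $e+4$ are divisible by $3$, which is absurd.

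Let $H_s=C_3$. Then $H\cong C_3\times C_m$ with $3\mid m$, and $qm\in\{6,12,18,24,30\}$ by \eqref{eq:phi}.
By Lemma \ref{lem:odd} we have $m=3$. So $G\subset\mu_{12}\times C_3$ unless $q=8$.
Suppose $q=8$. Let $\iota$ be the involution in $P$, and $T\subset H^2(Z,\bQ)$ its $(-1)$-eigenspace.
The group $P$ acts freely on $Z\setminus\Fix(\iota)$, and $H_s$ has only six fixed points. So $H$ has no fixed point on this set.
Hence its Euler number $2\dim T$ is divisible by $3$.
On the other hand $T^{H_s}$ is a $\bQ(\zeta_8)$-vector space whose dimension over $\bQ$ lies between $\phi(24)=8$ and $10$, and $T/T^{H_s}$ is a $\bQ(\zeta_{24})$-vector space.
So $\dim T$ is divisible by $8$, hence by $24$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

We now realize all members of Table \ref{table:main}. The cyclic ones exist by Theorem \ref{thm:known}(\ref{k:cyc}).

\subsection{Projective and Weierstrass models}

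\begin{example}\label{ex:table}
Table \ref{table:ex} lists double sextics, quartics, Weierstrass models over the $t$-line, a sextic in $\bP(2,2,1,1)$, and an intersection of a quadric and a cubic.
The singularities are found by the Jacobian criterion. They are RDPs, so each surface is an RDP K3 surface.

In the last column, $\mu_n[x]$ scales the coordinate $x$ alone.
The symbol $\mu_n(a_1,a_2,\dots)$ gives weights for $(x,y,t)$ on a Weierstrass model and for $(w,x,y,z)$ otherwise.
The group scheme $\Delta_n\cong\mu_n^2$ scales $x,y,z$ by $n$-th roots of unity with product $1$.
The map $\gamma$ permutes $x,y,z$ cyclically, $\theta$ is the translation by the section $(0,0)$, and
\[ \delta(x,y,t)=(x/t^4,\,y/t^6,\,-1/t),\qquad\delta'(x,y,t)=(-x/t^4,\,iy/t^6,\,1/t). \]
In the two rows that involve $\delta'$, both $\delta'$ and $\chi(\delta')$ have order $4$, so $H=H_s\rtimes\langle\delta'\rangle$.
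There $H_s$ acts faithfully on the base, as a non-cyclic subgroup of index $2$ in $\Dih_8$ and $\Dih_{16}$ respectively.
In the other rows the group structure can be read off directly.
\end{example}

\begin{table}[ht]
\caption{Examples of actions}\label{table:ex}
\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lllll}
\toprule
$p$ & $G$ & equation & RDPs & generators\\
\midrule
$2$ & $\mu_{12}\times C_3$ & $y^2=x^3+t^3(t^6-1)$ & $5D_4$ & $\mu_{12}(2,3,2)$, $\mu_3[x]$\\
& $\mu_2\times C_3^3$ & $x^3+y^3+u^6+v^6=0$ & $3D_4+3A_1$ & $\mu_6[u]$, $\mu_3[x]$, $\mu_3[y]$\\
& $\mu_2\times\He_{27}$ & $w^2=x^3y^3+y^3z^3+z^3x^3$ & $3D_4+9A_1$ & $\mu_2[w]$, $\mu_3[x]$, $\gamma$\\
& $\mu_4\times F_{21}$ & $w^4+x^3y+y^3z+z^3x=0$ & $7A_3$ & $\mu_{28}(0,1,-3,9)$, $\gamma$\\
& $\mu_6\times F_{21}$ & $w^2=x^5y+y^5z+z^5x$ & $21A_1$ & $\mu_{42}(-1,0,-2,8)$, $\gamma$\\
& $\mu_4^2\rtimes C_3$ & $w^4+x^4+y^4+z^4+wxyz=0$ & $6A_3$ & $\Delta_4$, $\gamma$\\
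& $(\mu_2^2\rtimes C_3)\times C_3$ & $w^2+wxyz=x^6+y^6+z^6$ & $12A_1$ & $\Delta_2$, $\gamma$, $\mu_3(0,0,1,2)$\\
\midrule
$3$ & $\mu_{18}\times C_2$ & $y^2=x^3+t^2(t^6-1)$ & $3E_6+A_2$ & $\mu_9(2,3,3)$, $\mu_2[t]$, $\mu_2[y]$\\
& $\mu_{30}\times C_2$ & $w^2=xz^5+x^6+y^6$ & $2E_8$ & $\mu_5[z]$, $\mu_6[y]$, $\mu_2[w]$\\
& $\mu_{12}\times C_2^2$ & $y^2=x^3+(t^6-1)x$ & $2E_7+D_4$ & $\mu_6[t]$, $\mu_4(2,1,0)$, $\theta$\\
& $\mu_{12}\times\Dih_{10}$ & $y^2=x^3+t(t^{10}-1)$ & $10A_2$ & $\mu_{60}(2,3,6)$, $\delta$\\
& $\mu_6\times\SD_{16}$ & $w^2=z^6+xy(x^4-y^4)$ & $8A_2$ & $\mu_6[z]$, $\mu_8(0,1,3,0)$, $(x,y)\mapsto(y,-x)$\\
& $\mu_3\times(C_2^2\rtimes C_4)$ & $y^2=x^3+t^4(t^4-1)$ & $2E_6+4A_2$ & $\mu_3[x]$, $\mu_4[t]$, $\delta'$\\
& $\mu_3\times(\Dih_8\rtimes C_4)$ & $y^2=x^3+t^2(t^8-1)$ & $10A_2$ & $\mu_3[x]$, $\mu_8(6,1,1)$, $\delta'$\\
& $(\mu_3\rtimes C_2)\times C_2\times C_8$ & $y^2=x^3+t(t^6-1)x$ & $2E_7+2A_1$ & $\mu_{24}(2,3,4)$, $\theta$, $\delta$\\
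& $(\mu_3\rtimes C_2)\times\Dih_8$ & $uv=x^2+y^2+z^2$, & $6A_2$ & $\mu_3$ with weights $(1,-1)$ on $(u,v)$,\\
& & \quad $u^3+v^3=xyz$ & & \quad $u\leftrightarrow v$, $\Delta_2$, $x\leftrightarrow y$\\
& $N_2\times C_2$ & $w^2=x^6+y^6+z^6+x^2y^2z^2$ & $6A_2$ & $\mu_3(0,1,2,0)$, $\mu_2[x]$, $x\leftrightarrow y$, $\mu_2[w]$\\
\midrule
$5$ & $\mu_{20}\times C_2$ & $w^2=xz^5+y^6+x^4y^2$ & $5A_4$ & $\mu_{20}(5,0,5,2)$, $\mu_2[w]$\\
& $\mu_{30}\times C_2$ & $y^2=x^3+t^{10}-1$ & $2E_8+A_2$ & $\mu_{10}[t]$, $\mu_3[x]$, $\mu_2[y]$\\
& $\mu_{10}\times S_3$ & $w^2=z^6+xyz(x^3+y^3)$ & $3A_4+5A_1$ & $\mu_{15}(0,1,11,0)$, $x\leftrightarrow y$, $\mu_2[w]$\\
& $(\mu_5\rtimes C_4)\times C_4$ & $w^3x+x^3y+y^3z+z^3w=0$ & $4A_4$ & $\mu_{20}(0,1,-2,7)$, the cycle $(w\,x\,y\,z)$\\
& $(\mu_5\rtimes C_2)\times C_{12}$ & $y^2=x^3+t(t^{10}-1)$ & $2E_8$ & $\mu_{60}(2,3,6)$, $\delta$\\
\midrule
$7$ & $\mu_{14}\times C_2$ & $y^2=x^3+x^2+t^7x$ & $A_{13}+A_6+A_1$ & $\mu_7[t]$, $\mu_2[y]$, $\theta$\\
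& $(\mu_7\rtimes C_3)\times C_6$ & $w^2=x^5y+y^5z+z^5x$ & $3A_6$ & $\mu_{42}(-1,0,-2,8)$, $\gamma$\\
\bottomrule
\end{tabular}
\end{table}

Many of these equations are classical in characteristic $0$, and several appear in \cite[Section 9]{M1} with the action of a diagonal subgroup scheme.

\begin{example}[$N_4$ and $N_8$ for $p=3$]
For $N_4$, take $\beta\in k\setminus\bF_3$ and the double cover of $\bP^1\times\bP^1$
\[ y^2=t(t^3-\beta)x^4+1-\beta t^3,\qquad\tau=(1/x,\,y/(x^2t^2),\,1/t),\qquad g=(ix,y,t). \]
Its singularities are $2E_6$. For $N_8$, take the double sextic
\[ y^2=tx^4+t^6+1,\qquad\tau=(x/t,\,y/t^3,\,1/t),\qquad g=(\zeta_8x,y,-t), \]
whose singularities are $2E_6+A_1$.
In both cases $\mu_3$ acts on $(x,y,t)$ with weights $(-1,0,1)$, $\iota=(-x,-y,t)$, and $\tau g\tau=\iota g$.
\end{example}

\begin{example}[$\mu_3\times F_{20}$ for $p=3$]
Let $e_j$ be the elementary symmetric polynomials in $x_1,\dots,x_5$, and let $X\subset\bP^5$ be given by $e_1=e_2=w^3-e_3=0$.
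On $X$ we have $\partial e_2/\partial x_j=-x_j$ and $\partial e_3/\partial x_j=x_j^2$. So at a singular point the $x_j$ take at most two values.
This leaves the ten points over the permutations of $(0,0,1,1,1)$, and they are of type $A_2$.
The group scheme $\mu_3$ acts on $w$, and $F_{20}\subset S_5$ permutes the $x_j$.
\end{example}

\subsection{Coverings of toric surfaces}

\begin{example}[$\mu_5\rtimes(C_8\times C_2)$ for $p=5$]
Put $A=u^2v$ and $B=v^2/u$. Let $X$ be the double cover of $\bP^1\times\bP^1$ given by
\[ w^2=A-A^{-1}+i(B-B^{-1}). \]
The branch curve has bidegree $(4,4)$ and is smooth outside the torus.
Over the torus, $X$ is the cover $u^5=A^2/B$ of the smooth surface defined by the same equation in $A,B,w$.
On that surface $d\log(A^2/B)$ vanishes where $w=0$ and $A+A^{-1}=-2i(B+B^{-1})$.
These equations determine $A$ in terms of $B$ and give $(B^2-1)^2=0$.
So there are two zeros of multiplicity $2$, and $\Sing(X)=2E_8$.
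The group scheme $\mu_5$ acts on $(u,v)$ with weights $(1,3)$.
It is normalized by the commuting maps $(v,1/u,\zeta_8^{-1}w)$ and $(-1/u,-1/v,w)$, where $\zeta_8^2=i$.
They generate $C_8\times C_2$, and act on $\mu_5$ by automorphisms of order $4$ and $2$.
\end{example}

\begin{example}[$\mu_3\times\Dih_{14}$ for $p=3$, and $(\mu_7\rtimes C_6)\times C_3$ for $p=7$]
Let $S$ be the toric del Pezzo surface with rays $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ and boundary $\partial S$. Put
\[ a=uv^2,\qquad b=u^2v^{-3},\qquad c=u^{-3}v,\qquad\Phi=(1-a)(1-b)(1-c). \]
The closures of $\{a=1\}$, $\{b=1\}$, $\{c=1\}$ are smooth rational curves of self-intersection $4$, and together they pass through the six nodes of $\partial S$.
Any two of them meet exactly in the subgroup scheme $N=\{a=b=1\}\cong\mu_7$.
Let $S'$ be the blow-up of $S$ along $N$. The strict transforms $R_1,R_2,R_3$ are disjoint $(-3)$-curves.
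The surface $S'$ is smooth if $p=3$. If $p=7$ it has one singular point, of type $A_6$, which is not on the $R_j$.

The divisor of poles of $\Phi$ on $S$ is $3\partial S$, so $R_1+R_2+R_3\sim-3K_{S'}$.
Take the corresponding triple cover $z^3=\Phi$.
It is smooth along the preimages of the $R_j$, which are $(-1)$-curves whose sum is a canonical divisor. Let $X$ be their contraction, so that $\omega_X$ is trivial.
If $p=7$, then $\Sing(X)=3A_6$.

If $p=3$, the singular points lie over the zeros of $d\log\Phi$ on $S'\setminus\bigcup R_j$.
A zero in the torus outside $N$ would satisfy $a=b=c$, hence $a=1$, so there is none.
On each component of $\partial S$, with torus coordinate $t$, the form restricts to $\pm d\log t$.
Near a point of $N$ write $a=(1+x)/(1-x)$ and $b=(1+tx)/(1-tx)$. Then
\[ \Phi=\frac{8x^3\,t(1+t)}{(1-x^2)(1-t^2x^2)}, \]
and the only zero on the exceptional curve is the nondegenerate one at $t=1$. So $\Sing(X)=7A_2$.

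In both cases $X$ is a singular RDP surface with trivial canonical sheaf and $p\neq2$, so it is an RDP K3 surface.
The rotations of the fan act faithfully on $N$, and $N\rtimes C_6$ preserves $\Phi$ up to sign.
Hence $(\mu_7\rtimes C_6)\times\mu_3$ acts on $X$, and this gives both group schemes.
\end{example}

\subsection{The group scheme of length $144$}

\begin{prop}
In characteristic $3$, $\mu_3^2\rtimes\SD_{16}$ acts on an RDP K3 surface.
\end{prop}

\begin{proof}
We may assume $k=\bar\bF_3$.
The Mukai group $M_9=C_3^2\rtimes Q_8$ has invariant lattice $\langle2\rangle\oplus A_2(6)$.
Consider the involution of this lattice that fixes a vector of square $12$ and is $-1$ on its orthogonal complement.
By Brandhorst--Hashimoto \cite[No.~63]{BHa} it gives a complex K3 surface $Z$ with transcendental lattice $T(Z)=\langle2\rangle\oplus\langle36\rangle$, and a group $C_3^2\rtimes H$ of order $144$ acting on $Z$ with symplectic part $M_9$.
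Let $Z'$ be the minimal resolution of $Z/C_3^2$.
The group $H$ acts on $Z'$, and $Q_8$ permutes the eight exceptional $A_2$-configurations simply transitively, since $M_9$ has no element of order $6$.

We claim that $3\nmid\det T(Z')$.
Since $T(Z')\otimes\bQ\cong T(Z)(9)\otimes\bQ$, the determinant lies in $2\bQ^{*2}$.
The $\chi$-eigenspace $\Lambda$ of $H$ in $H^2(Z',\bZ_3)$ is unimodular, because $3\nmid|H|$.
If the stabilizer in $H$ of an $A_2$-configuration preserves both curves, then $\Lambda=T(Z')\otimes\bZ_3$, and the claim follows.
Otherwise $T(Z')\otimes\bZ_3$ is the orthogonal complement in $\Lambda$ of a signed sum of the $16$ curves, of square $-48$.
Then its determinant has odd valuation, which is impossible.

Consider a smooth projective family of K3 surfaces over a finite extension of $W$.
Suppose that its special fibre has finite height, and that its generic fibre has a Picard lattice of rank $20$ and determinant prime to $3$.
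Then specialization of Picard lattices is an isomorphism, since its index is a power of $3$ whose square divides the determinant.
So it identifies the ample cones and the classes of smooth rational curves. Moreover automorphisms specialize \cite[Theorem 2.1]{LM}.

By \cite{SI}, there is a product $A$ of elliptic curves with complex multiplication by $\bQ(\sqrt{-2})$ such that $T(\Km A)=T(Z')(2)$, and $Z'$ is the minimal model of a double cover of $\Km A$ branched along eight disjoint rational curves.
As $3$ splits in $\bQ(\sqrt{-2})$, both $A$ and $\Km A$ have potentially good ordinary reduction.
By the previous paragraph the eight curves remain smooth and disjoint.
Taking the double cover and contracting, we see that $Z'$ has potentially good reduction, of finite height.
Applying that paragraph again, we obtain an RDP K3 surface $X$ over $k$ of finite height, with singularities $8A_2$ and an action of $H$.
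Its class group is that of $Z/C_3^2$, so it has an $H$-stable subgroup $(\bZ/3\bZ)^2$.

Choose functions $f_1,f_2$ whose divisors are three times generators of this subgroup.
The forms $\eta_j=d\log f_j$ are regular on the smooth locus, and their $\bF_3$-span is $H$-stable.
They are independent over $\bF_3$ and fixed by the Cartier operator, so they are independent over $k$.
Suppose $\eta_1\wedge\eta_2=0$. Then $\eta_2/\eta_1$ is a non-constant function, and $\eta_1$ vanishes along its poles.
So the $p$-closed vector field that corresponds to $\eta_1$ under $\omega$ has a divisor of zeros.
By the canonical bundle formula of \cite{RS}, the quotient by it is birationally ruled.
Then $X$ is uniruled, hence supersingular, a contradiction.

Thus $\eta_1\wedge\eta_2$ is a nonzero constant multiple of $\omega$, and $\eta_1,\eta_2$ form a basis of $\Omega^1$ on the smooth locus.
The dual vector fields $D_1,D_2$ extend to $X$ by normality and satisfy $D_af_b=\delta_{ab}f_b$.
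So they commute and $D_a^3=D_a$. They define an action of $\mu_3^2$ normalized by $H$.
Since $|H|=16$, the rank $2$ case of Theorem \ref{thm:S} shows that $\mu_3^2\rtimes H\cong\mu_3^2\rtimes\SD_{16}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:symp}]
Theorem \ref{thm:main} follows from Theorems \ref{thm:S} and \ref{thm:N} and the examples above.
For Theorem \ref{thm:symp} it remains to give symplectic actions.
For $\mu_8$ see \cite[Section 9.1]{M1}.
The actions of $\mu_4^2\rtimes C_3$, $(\mu_2^2\rtimes C_3)\times C_3$ and $\mu_3^2\rtimes Q_8$ constructed above are symplectic by Lemma \ref{lem:G0}(2).
In the rows of Table \ref{table:ex} for $N_2\times C_2$, $(\mu_5\rtimes C_4)\times C_4$ and $(\mu_7\rtimes C_3)\times C_6$, the character $\chi$ maps the last factor isomorphically onto $\chi(G)$.
So its kernel is isomorphic to $N_2$, $\mu_5\rtimes C_4$ and $\mu_7\rtimes C_3$ respectively.
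\end{proof}

\end{document}
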